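\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Wr}{\operatorname{Wr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Two measurements]{Inverse Dirichlet to Neumann problem\\ with two measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two electrostatic measurements determine a Riemann surface of
unknown genus, apart from exceptions which we describe exactly, and that one
measurement does not. A compact surface is determined by two bipolar Green
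functions on any open set unless it is a branched covering totally ramified at
all the poles. If the measurements are made on a disc containing the $N$ poles,
no hypothesis on the surface is needed as soon as the poles lie within the
radius $(\sqrt2-1)^{2/N}$, and this radius is optimal. A bordered surface and
its interior charges are always determined by two explicit measurements on an
arbitrarily small boundary arc.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $Z$ be a connected Riemann surface, compact or bordered, regarded as a
sheet of constant conductivity. An electrical potential is a harmonic function
$U$, and the associated current is $d^cU$, where
$d^c=i(\overline\partial-\partial)$. Point sources correspond to logarithmic
poles. When $Z$ is compact, we call \emph{charge} a finite sum
$q=\sum q_p[p]$ with real coefficients of sum zero, and we set
$\|q\|=\sum|q_p|$. By the classical theorem of Riemann and Klein, there is a
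real function $U_q$, unique up to a constant, such that $U_q-2q_p\ln|z|$ is
harmonic near each point $p$, where $z$ is a coordinate centered at $p$. The
form $\omega_q=\partial U_q$ is meromorphic, with simple poles and residues
$q_p$. A \emph{dipole} is a charge $c([a^+]-[a^-])$ with $c\neq0$ and
$a^+\ne a^-$, and $a^\pm$ are its \emph{electrodes}. Henkin and Michel proved
the following inverse statement.
\smallskip

\noindent\textbf{Theorem} (\cite[th.~1]{HM12}). \textit{Let $Z$ and $Z'$ be
compact Riemann surfaces with a common piece $S$, and consider three dipoles
with six distinct electrodes in $S$. Assume that, on each of the two surfaces,
the three forms $\omega_0,\omega_1,\omega_2$ have no common zero and
$(\omega_0:\omega_1:\omega_2)$ is injective outside a finite set. If the three
potentials agree on $S$, then $Z$ and $Z'$ are isomorphic, and $Z$ can be
reconstructed explicitly.}
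\smallskip

They left two questions open: whether the set $E_Z$ of the configurations
satisfying this hypothesis is dense, and how to express the genus in terms of
the data. In \cite{HM15} they achieved a hypothesis of this type by adding an
unspecified number of small charges, and they asked what can be done with
non-generic data. For bordered surfaces, uniqueness was proved by Lassas and
Uhlmann \cite{LU} from the whole Dirichlet to Neumann operator of a boundary
arc, and by Belishev \cite{Be} from that of the boundary. Three generic
measurements on the whole boundary are enough by \cite{HM07,HM12,HM15}, and to
our knowledge this number has not been lowered. Recent results on finitely many
measurements, such as \cite{APSS}, concern unknowns in a given finite
dimensional family. Here nothing is assumed about the genus.

We first fix the terminology. Let $Z$ be compact of genus $g$, let
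$q_0,\dots,q_m$ be charges on $Z$, and let $S\subset Z$ be open and non-empty.
A \emph{competitor} is a compact connected Riemann surface $Z'$ containing $S$
as an open subset, together with charges $q'_j$ such that $\|q_j'\|=\|q_j\|$
and $\omega_{q'_j}=\omega_{q_j}$ on $S$ for all $j$. We say that \emph{the
measurements on $S$ determine $Z$} if, for every competitor, the identity of
$S$ extends to an isomorphism $Z\to Z'$. Such an isomorphism carries $q_j$ to
$q'_j$. The charges need not lie in $S$; when they do, the condition on the
norms only says that $Z'$ carries no other charge. Finally, a set of at least
three points of $Z$ is \emph{exceptional} if some holomorphic map of degree at
least $2$ from $Z$ onto a compact Riemann surface is totally ramified at each
of these points.

\begin{theorem}\label{T/dipoles}
Consider two or more dipoles on a compact surface $Z$ of genus $g$, with
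$N\geqslant3$ distinct electrodes in all.

\textbf{1.} If the set of electrodes is not exceptional, the measurements on
any non-empty open set determine $Z$. Moreover, $Z$ and $g$ can be computed
explicitly from them.

\textbf{2.} If it is exceptional, there is a smoothly bordered domain $S$
containing the electrodes for which there are competitors of every genus
greater than $g$.

\textbf{3.} An exceptional set has at most $2g+2$ points, so there is none if
$g=0$. If $g=1$, there are finitely many up to translation. If $g\geqslant2$,
all of them are contained in one finite subset of $Z$.
\end{theorem}

Thus two dipoles and three electrodes suffice in general. A single real
potential never does (proposition~\ref{P/one}). The hypothesis of
\cite[th.~1]{HM12} cannot simply be deleted, since the six Weierstrass points
of a surface of genus $2$ form an exceptional set.

One would still like a way of placing the electrodes that depends only on the
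known piece $S$ and works for every $Z$. Our main result gives the exact
threshold for this. By a \emph{disc} we mean a domain isomorphic to
$\D=\{|z|<1\}$. A ring has \emph{modulus} $\mu$ if it is isomorphic to
$\{1<|z|<e^{2\pi\mu}\}$. We set
\[
r_N=(\sqrt2-1)^{2/N},\qquad\text{so that } r_3\approx0.556,\quad
r_4\approx0.644,\quad r_6\approx0.745.
\]

\begin{theorem}\label{T/sharp}
Consider two or more dipoles on a compact surface $Z$, with $N\geqslant3$
distinct electrodes in all. Assume that the electrodes lie in a disc
$D\subset S$.

\textbf{1.} If the electrodes lie in a continuum $K\subset D$ such that
$D\setminus K$ is a ring of modulus at least $\frac1{2N}$, then the
measurements on $S$ determine $Z$. This applies in particular if they lie in
$\{|z|\leqslant r_N\}$ for some isomorphism $z:D\to\D$.

\textbf{2.} For every $N\geqslant3$, assertion 1 becomes false if $\frac1{2N}$
is replaced by any smaller number, or $r_N$ by any larger one.
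\end{theorem}

The density question of \cite{HM12} has a positive answer.

\begin{proposition}\label{P/dense}
Fix two dipoles with four distinct electrodes on a compact surface $Z$. For a
dense set of positions of the electrodes of a third dipole, the forms
$\omega_0,\omega_1,\omega_2$ have no common zero and
$(\omega_0:\omega_1:\omega_2)$ is injective outside a finite set. In
particular, $E_Z$ is dense.
\end{proposition}

In the bordered case all exceptions can be avoided by a fixed choice of the
boundary potentials. Let $Z$ be connected with smooth compact boundary $bZ$,
and let $q$ be a finite family of complex point charges in $Z$, possibly empty.
For $u\in C^0(bZ)$, let $\widetilde u^{\,q}$ be the extension of $u$ which is
harmonic apart from the logarithmic poles prescribed by $q$.

\begin{theorem}\label{T/bord}
Let $\Gamma$ be an oriented open arc with a smooth parameter $t\in\,]-1,1[$.
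Let $\chi$ be a smooth positive function on $\Gamma$ tending to $0$ at both
ends, for instance $1-t^2$. Let $Z$ and $Z'$ be connected bordered surfaces
with charges $q$ and $q'$, whose oriented boundaries contain $\Gamma$. Extend
$u_1=t\chi$ and $u_2=(1+t)\chi$ by zero to $bZ$ and to $bZ'$. If
\[
d^c\widetilde{u_\ell}^{\,q}\big|_\Gamma=d^c\widetilde{u_\ell}^{\,q'}\big|_\Gamma,
\qquad \ell=1,2,
\]
then there is an isomorphism $Z\to Z'$ which is the identity on $\Gamma$ and
carries $q$ to $q'$.
\end{theorem}

\noindent\textbf{Remarks. 1.} The genus, the number of boundary components and
the charges are unknown and unrestricted. Without charges,
theorem~\ref{T/bord} gives the two dimensional uniqueness theorem of \cite{LU}
from two measurements. If the boundaries are connected and the currents are
measured on the whole of them, the potentials $\cos\theta$ and $\sin\theta$
also work, for any angular parameter $\theta$.

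\textbf{2.} We work with abstract Riemann surfaces. The uniqueness statements
apply in particular to surfaces of $\R^3$, as in \cite{HM12}. In the
counterexamples, $S$ is shared as a Riemann surface, and we make no claim about
embeddings in $\R^3$ that agree on $S$. In the bordered case we prove
uniqueness but give no integral reconstruction formula.
\smallskip

Section~2 contains the constructions on potentials that we need. Section~3
gives necessary and sufficient conditions for uniqueness, in the compact case
(theorem~\ref{T/criterion}) and in the bordered case (theorem~\ref{T/germs}),
as well as the formula for the genus. Exceptional sets are studied in
section~4, where theorem~\ref{T/sharp} is proved.

\section{Direct problems for compact and bordered surfaces}

\subsection{Charges and branched coverings}

Let $\pi:Z\to Y$ be a holomorphic map of degree $\nu\geqslant1$ between compact
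surfaces, with local degree $e_z$ at $z$. If $r$ is a charge on $Y$, we set
$\pi^*r=\sum_z e_z\,r_{\pi(z)}[z]$. Then
\begin{equation}\label{F/pull}
U_{\pi^*r}=U_r\circ\pi+\text{const},\qquad \|\pi^*r\|=\nu\|r\|.
\end{equation}

Let $q_0,\dots,q_m$ be charges on $Z$, with $q_0$ and $q_1$ linearly
independent. Write $\omega_j=\omega_{q_j}$ and
\begin{equation}\label{F/fh}
f_j=\frac{\omega_j}{\omega_0}\quad(1\leqslant j\leqslant m),\qquad
h=\frac{df_1}{\omega_0}.
\end{equation}
A comparison of residues shows that $f_1$ is not constant. Hence
$\C(f_1,\dots,f_m,h)$ is the function field of a compact surface $Y$, and its
inclusion in the function field of $Z$ defines a map $\pi:Z\to Y$. We call
$\pi$ the \emph{quotient} defined by the charges. The function $h$ takes the
place of the third measurement of \cite{HM12}. The distinction between forms
that are pull-backs and forms that are not is familiar in differential algebra
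(see \cite{HI,Ku}).

\begin{proposition}\label{P/quotient}
There are charges $r_j$ on $Y$ such that $q_j=\pi^*r_j$. If all the $q_j$ are
pull-backs by a map $\rho$, then $\pi$ factors through $\rho$. If the $q_j$ are
dipoles, then $\deg\pi\geqslant2$ if and only if the set of electrodes is
exceptional, and in that case $\pi$ is totally ramified at every electrode.
\end{proposition}

\begin{proof}
The forms $\eta_0=df_1/h$ and $\eta_j=f_j\eta_0$ are defined on $Y$, and
$\pi^*\eta_j=\omega_j$. The average of $U_{q_j}$ over the fibers of $\pi$ is a
real harmonic function with logarithmic poles, so it is the potential of a
charge $r_j$. Its $\partial$-differential is $\eta_j$. Thus
$\pi^*\omega_{r_j}=\omega_j$, which gives $q_j=\pi^*r_j$.

If the $q_j$ are pull-backs by $\rho$, so are the $\omega_j$ by (\ref{F/pull}),
and hence so are the functions (\ref{F/fh}). This gives the factorization.

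If $c([a^+]-[a^-])=\pi^*r$, the sign of the coefficients is constant on the
fibers of $\pi$, so $\{a^+\}$ and $\{a^-\}$ are whole fibers. Conversely, a
dipole is a pull-back by any map totally ramified at its two electrodes, and
$\pi$ factors through any map totally ramified at all the electrodes.
\end{proof}

\subsection{Adding handles}

The next lemma is the classical crosswise gluing of two slits, in a form which
allows arbitrary continua. A continuum is \emph{non-degenerate} if it has more
than one point.

\begin{lemma}\label{L/handles}
Let $Z$ be compact or bordered, of genus $g$, and let $U$ be a finite family of
potentials on $Z$. Let $\tau:B_1\to B_2$ be an isomorphism between disjoint
discs without poles, such that $U\circ\tau=U$. Let $C\subset B_1$ be a
non-degenerate continuum. For each $k\geqslant1$, there is a connected surface
$Z_k$ of genus $g+k$, obtained from $Z$ by replacing $C\cup\tau(C)$ with
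another compact set, across which $U$ extends harmonically.
\end{lemma}

\begin{proof}
Identify $B_1$ with $\D$ and choose distinct points
$\lambda_1,\dots,\lambda_{2k}$ in $C$. A closed curve in $\D\setminus C$ has
the same winding number about all of them. So $Q(x)=\prod(x-\lambda_i)$ has a
holomorphic square root $\rho$ on $\D\setminus C$. Glue the surface
$B=\{(x,y)\in\D\times\C;\ y^2=Q(x)\}$ to $Z\setminus(C\cup\tau(C))$ by
identifying $x$ with $(x,\rho(x))$ and $\tau(x)$ with $(x,-\rho(x))$, for
$x\in\D\setminus C$. The two discs have thus been replaced by the connected
surface $B$, without any change near their boundaries. The Euler characteristic
drops by $2k$, and $(x,y)\mapsto U(x)$ is the required extension.
\end{proof}

\begin{proposition}\label{P/one}
Let $U$ be a single real potential on a compact or bordered surface $Z$ of
genus $g$, and let $B$ be a disc in $Z$. There are surfaces of every genus
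greater than $g$ which contain $Z\setminus B$ and carry a potential with the
same charges, equal to $U$ on $Z\setminus B$.
\end{proposition}

\begin{proof}
If $U$ is not constant, then near a general point of $B$ there is a coordinate
$w$ with $\Re w=U$. Apply lemma~\ref{L/handles} to a small translation
$w\mapsto w+ic$, with $c$ real and non-zero. If $U$ is constant, any coordinate
will do.
\end{proof}

\subsection{Rings about radial slits}

We use the Dirichlet principle in the following form: the inverse of the
modulus of a ring is the least Dirichlet integral of a function equal to $0$ on
one boundary component and to $1$ on the other. The function
\begin{equation}\label{F/koebe}
\kappa(w)=1-\frac{8w}{(1+w)^2}
\end{equation}
maps $\D$ isomorphically onto $\C\setminus\,]-\infty,-1]$. It maps
$[0,r_N^N]=[0,3-2\sqrt2]$ onto $[0,1]$. We set
$K_*=\{z;\ z^N\in[0,r_N^N]\}$. The inequality below is an instance of Dubinin's
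dissymmetrization principle \cite{Du}; we include a short proof.

\begin{lemma}\label{L/star}
The ring $\D\setminus K_*$ has modulus $\frac1{2N}$. If $K$ is a non-empty
union of at most $N$ segments $[0,r_Ne^{i\theta_k}]$, then $\D\setminus K$ has
modulus at least $\frac1{2N}$.
\end{lemma}

\begin{proof}
The upper half-plane with vertices $-1,0,1,\infty$ is conformally a square,
since $y\mapsto\frac{1+y}{1-y}$ permutes the vertices cyclically. So the ring
$\C\setminus(]-\infty,-1]\cup[0,1])$ has modulus $\frac12$. The map
$z\mapsto\kappa(z^N)$ is an unramified covering of degree $N$ from
$\D\setminus K_*$ onto this ring, which proves the first assertion.

Let $u(s,\theta)$, where $z=e^{s+i\theta}$, be harmonic in $\D\setminus K_*$,
equal to $1$ on $K_*$ and to $0$ on the unit circle. For
$0<\theta\leqslant\pi/N$, set $e(\theta)=\int_{-\infty}^0(u_s^2+u_\theta^2)\,ds$.
The derivatives of $u$ decay exponentially as $s\to-\infty$, and $u_\theta=0$
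for $s=0$. Hence
\[
\frac{d}{d\theta}\int_{-\infty}^0(u_s^2-u_\theta^2)\,ds
=2\int_{-\infty}^0(u_su_\theta)_s\,ds=0 .
\]
By symmetry $u_\theta=0$ for $\theta=\pi/N$, so
$e(\theta)\geqslant e(\pi/N)$.

Let $\lambda(\theta)$ be the minimum of $\pi/N$ and of the angular distance
from $\theta$ to the $\theta_k$. It takes each value less than $\pi/N$ at most
$2N$ times, with slope $\pm1$. The function $u(s,\lambda(\theta))$ equals $1$
on $K$ and $0$ on the unit circle. Its Dirichlet integral is at most
\[
\int_0^{2\pi}e(\lambda(\theta))\,d\theta\leqslant
2\pi e(\tfrac\pi N)+2N\int_0^{\pi/N}\big(e(\theta)-e(\tfrac\pi N)\big)d\theta
=2N\int_0^{\pi/N}e(\theta)\,d\theta .
\]
The right-hand side is the Dirichlet integral of $u$, which is $2N$.
\end{proof}

\section{Inverse problems for compact and bordered surfaces}

\subsection{Uniqueness and reconstruction results for the compact case}

We keep the notation of section~2.1. For a non-empty open set $S\subset Z$, let
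$M_S$ be the set of the $y\in Y$ whose fiber has at least two points outside
$S$, counted with multiplicity. This set is compact, because the number of
points of a fiber lying in $S$ is lower semicontinuous. It is empty if
$\deg\pi=1$.

We need two facts from dimension theory \cite[ch.~II and IV]{HW}. A closed
totally disconnected subset of a plane domain has a connected and dense
complement. A compact metric space which is a countable union of totally
disconnected compact sets is totally disconnected.

\begin{theorem}[Uniqueness, compact case]\label{T/criterion}
Let $q_0,\dots,q_m$ be charges on a compact surface $Z$ of genus $g$, with
$q_0$ and $q_1$ linearly independent. The measurements on $S$ determine $Z$ if
and only if $M_S$ is totally disconnected. Otherwise there are competitors of
every genus greater than $g$.
\end{theorem}

\noindent\textbf{Remark.} Complex charges are covered by taking real and
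imaginary parts. The hypotheses of \cite[th.~1 and th.~3]{HM12} force
$\deg\pi=1$.

\begin{proof}
Assume that $M_S$ is totally disconnected, and let $Z'$ be a competitor. The
charges $q_0',q_1'$ are independent, because $f_1$ is not constant on $S$. By
analytic continuation from $S$, the functions (\ref{F/fh}) satisfy the same
polynomial relations on $Z$ and on $Z'$. So the quotient of $Z'$ is a map
$\pi':Z'\to Y$ onto the same surface, $\pi'=\pi$ on $S$, and the forms $\eta_j$
are the same. In particular $q_0'=\pi'^*r_0$. By (\ref{F/pull}) and
$\|q_0\|=\|q'_0\|$, the maps $\pi$ and $\pi'$ have the same degree $\nu$.

Let $T$ be the finite set of the branch values of $\pi$ and $\pi'$. If
$y\notin M_S\cup T$, the fibers $\pi^{-1}(y)$ and $\pi'^{-1}(y)$ have the same
points in $S$, and there are at least $\nu-1$ of them. So there is a unique
bijection $\varphi$ between these fibers which is the identity on $S$. Over a
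small disc about $y$, the two coverings have $\nu-1$ common sheets contained in
$S$, and $\varphi$ sends the last sheet to the last sheet. Thus $\varphi$ is an
isomorphism of coverings over $Y\setminus(M_S\cup T)$.

If $B\subset Y\setminus T$ is a disc, $B\setminus M_S$ is connected and dense
in $B$. Over this set $\varphi$ is given by one bijection between the sheets,
so it extends uniquely over $B$. We obtain an isomorphism of coverings over
$Y\setminus T$, and it extends to an isomorphism $Z\to Z'$. By continuity it is
the identity on $S$.

Assume now that $M_S$ is not totally disconnected. Let $T$ consist of the
branch values of $\pi$ and of the supports of the $r_j$. Cover $Y\setminus T$
by countably many closed discs, each contained in an open disc
$B\subset Y\setminus T$. For each of them, and for each pair of sheets over
$B$, consider the compact set of its points above which both sheets lie outside
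$S$. Together with $T$, these sets cover $M_S$. So one of them contains a
non-degenerate continuum. We obtain two sheets $B_1,B_2$, the natural map
$\tau:B_1\to B_2$, and a non-degenerate continuum $C\subset B_1$ such that
$C\cup\tau(C)$ does not meet $S$. The potentials are invariant under $\tau$ by
proposition~\ref{P/quotient}, and lemma~\ref{L/handles} gives the competitors.
\end{proof}

We turn to reconstruction. Fix a closed disc $\Delta\subset S$ near which the
functions (\ref{F/fh}) are holomorphic and $\omega_0$ has no zero and no pole.
For finite dimensional spaces $V$ and $W$ of holomorphic functions near
$\Delta$, let $VW$ be the span of the products, let $V^k$ be the $k$-fold
product, and set
\[
\Wr(V)=\operatorname{span}\Big\{\frac{v\,dw-w\,dv}{\omega_0};\ v,w\in V\Big\}.
\]
We define
\[
V_0=\operatorname{span}(1,f_1,\dots,f_m,h),\qquad V_{n+1}=V_n\Wr(V_n),\qquad
\delta_n=\lim_{k\to\infty}\frac{\dim V_n^k}{k}.
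\]
These dimensions are ranks of Gram matrices in $L^2(\Delta)$, so they are
computed from the measurements. The genus formula below combines Pl\"ucker's
formula with the resolution of curves by Nash blowing-ups \cite{No}.

\begin{theorem}[Reconstruction and genus]\label{T/genus}
\textbf{1.} The surface $Y$ is the smooth compact model of the affine curve
defined by the polynomial relations between $f_1,\dots,f_m,h$. The relations of
degree at most $k$ form the kernel of the Gram matrix in $L^2(\Delta)$ of the
monomials of degree at most $k$. Moreover $\deg\pi=\|q_0\|/\|r_0\|$, where
$r_0$ is the family of residues of $df_1/h$ on $Y$.

\textbf{2.} For every $n\geqslant\delta_0^2$, the genus of $Y$ is
\begin{equation}\label{F/genus}
g_Y=1+\tfrac12(\delta_{n+1}-3\delta_n).
\end{equation}
\end{theorem}

\noindent\textbf{Remark.} For two dipoles, $Y$ is the normalization of the
plane curve $P=0$, where $P(f_1,h)=0$ is the relation of least degree. If
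$\deg\pi=1$ and $\omega_0,\omega_1$ have no common zero, then $f_1$ has degree
$2g-2+N$. In this case we get the simpler formula $2g-2+N=\deg_hP$.

\begin{proof}
Assertion 1 follows from the definition of $Y$, analytic continuation and
(\ref{F/pull}).

Since $\omega_0=\pi^*\eta_0$, each $V=V_n$ is a space of meromorphic functions
on $Y$. The quotients of its elements generate the function field of $Y$. For
$p\in Y$, let $o_p(V)$ be the least order at $p$ of an element of $V$, and set
$\deg V=-\sum_po_p(V)$. Then $V$ maps $Y$ birationally onto a projective curve
of degree $\deg V$, whose Hilbert function is $k\mapsto\dim V^k$. Hence
$\delta_n=\deg V_n$.

Fix $p$ and a coordinate $t$ centered at $p$. Choose $v_0\in V$ of order
$o_p(V)$, and set $\widetilde V=V/v_0\subset\C[[t]]$. Let $x\in\widetilde V$
have the least positive order, and denote this order by $e_p(V)$. Then
$v_0^2\,dx/\eta_0$ has the least order in $\Wr(V)$, so
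\[
o_p(\Wr(V))=2o_p(V)+e_p(V)-1-\operatorname{ord}_p\eta_0 .
\]
The degree of a product of spaces is the sum of the degrees. Summing over $p$,
we find
\[
\delta_{n+1}-3\delta_n=2g_Y-2-\sum_p\big(e_p(V_n)-1\big).
\]

It remains to show that $e_p(V_n)=1$ for $n\geqslant\delta_0^2$. Let $\cO_n$ be
the closed subalgebra of $\C[[t]]$ generated by $\widetilde V_n$; it does not
depend on the choice of $v_0$. The codimension of $\cO_0$ is at most
$\frac12(\delta_0-1)(\delta_0-2)$. Indeed, this number bounds the delta
invariant of a singular point of an irreducible plane curve of degree
$\delta_0$, and we may project to such a curve.

If we normalize $V_{n+1}$ by $v_0^3\,dx/\eta_0$, we see that
$\widetilde V_{n+1}$ contains $\widetilde V_n$ and $d\widetilde V_n/dx$. So
$\cO_n\subset\cO_{n+1}$, and equality implies that $\cO_n$ is stable under
$d/dx$. In that case all orders in $\cO_n$ are multiples of $e_p(V_n)$, since
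otherwise repeated differentiation would produce a pole. As $\cO_n$ has finite
codimension, this forces $e_p(V_n)=1$, that is $\cO_n=\C[[t]]$. Therefore the
$\cO_n$ increase strictly until they reach $\C[[t]]$, which takes fewer than
$\delta_0^2$ steps.
\end{proof}

\subsection{Proofs of results for the compact case}

\subsubsection{Proof of assertions 1 and 2 of theorem~\ref{T/dipoles}}
Since $N\geqslant3$, two of the dipoles are linearly independent, and we take
them for $q_0$ and $q_1$. If the set of electrodes is not exceptional,
proposition~\ref{P/quotient} gives $Y=Z$, and theorems~\ref{T/criterion}
and~\ref{T/genus} apply. If it is exceptional, then $\deg\pi\geqslant2$. Take a
small closed coordinate disc $B\subset Y$ containing no branch value, and set
$S=Z\setminus\pi^{-1}(B)$. Then $S$ contains the electrodes and $M_S=B$, so
theorem~\ref{T/criterion} gives the competitors. Assertion 3 is proved in
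section~4.1.\qed
\smallskip

\noindent\textbf{Remark.} If $\pi$ is ramified at an electrode $a$ which is not
a pole of $\omega_j=\pi^*\eta_j$, then $\omega_j(a)=0$. So one may measure the
potential of a first dipole, and then put a new electrode at any point that is
not one of its at most $2g$ critical points. Uniqueness is then guaranteed.

\subsubsection{Proof of proposition~\ref{P/dense}}
Let $b,b'$ be the electrodes of the third dipole. Let $T\subset\mathbb{CP}_1$
be the finite set formed by the critical values of $f_1$ and by its values at
the zeros and poles of $\omega_0$ and $\omega_1$. On a dense open set of pairs
$(b,b')$, the values $f_1(b)$ and $f_1(b')$ are distinct and outside $T$. Then
the fiber of $f_1$ through $b$ is unramified, and $b$ is the only pole of $f_2$
in this fiber. If $f_1$ and $f_2$ both factored through a map $\rho$ of degree
at least $2$, then $\rho$ would be unramified at $b$, and $\rho^{-1}(\rho(b))$
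would contain a second such pole. So $f_1$ and $f_2$ generate the function
field of $Z$, and $(1:f_1:f_2)$ is injective outside a finite set.

Now let $z$ be one of the finitely many common zeros of $\omega_0$ and
$\omega_1$. Let $G$ be the Green function of the Laplacian of a smooth
conformal metric on $Z$. Up to a constant factor, $\omega_2(z)$ equals
$\partial_zG(z,b)-\partial_zG(z,b')$. The function $b\mapsto\partial_zG(z,b)$
is harmonic on $Z\setminus\{z\}$ and unbounded near $z$. So $\omega_2(z)\neq0$
on a dense open set of pairs $(b,b')$. The intersection of these finitely many
dense open sets is dense.\qed

\subsection{Uniqueness results for the bordered case; hypothesis A}

Let $Z$ be a connected bordered surface, and let $\Gamma$ be a non-empty open
subset of $bZ$ with the boundary orientation. We consider families
$U=(U_0,\dots,U_m)$ with the following properties.
\smallskip

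\noindent\textbf{A1.} Each $U_j$ is real, harmonic in $Z$ apart from finitely
many logarithmic poles, and smooth up to $\Gamma$.

\noindent\textbf{A2.} $U_0$ has no pole and is not constant. It is continuous
on $\overline Z$, positive on $\Gamma$ and zero on $bZ\setminus\Gamma$.

\noindent\textbf{A3.} The functions $1,U_0,U_1$ are linearly independent, and
the $dU_j$ have no common zero on $\Gamma$.
\smallskip

When $\Gamma=bZ$, the positivity in A2 is obtained by adding a constant. A
\emph{competitor} is now a connected bordered surface $Z'$ whose oriented
boundary contains $\Gamma$ as an open subset, with a family $U'$ satisfying A1
and A2, such that $U'|_\Gamma=U|_\Gamma$ and $d^cU'|_\Gamma=d^cU|_\Gamma$. We
say that $U$ \emph{separates germs} if no isomorphism $\tau$ between two
disjoint discs of $Z$ satisfies $U\circ\tau=U$.

\begin{theorem}[Uniqueness, bordered case]\label{T/germs}
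Assume A1, A2 and A3.

\textbf{1.} If $U$ separates germs, then for every competitor there is an
isomorphism $\psi:Z\to Z'$ which is the identity on $\Gamma$ and satisfies
$U'\circ\psi=U$.

\textbf{2.} If it does not, there are competitors of every genus greater than
that of $Z$.

\textbf{3.} If $U|_\Gamma$ is injective, and each component of $\Gamma$
contains a point where $U_0$ reaches its maximum over $\overline Z$, then $U$
separates germs.
\end{theorem}

\noindent\textbf{Remarks. 1.} The uniqueness part of \cite[th.~4]{HM12} follows
from assertion 1, with no condition on the moduli of the charges. Indeed, the
differences of the three potentials used there have no pole, and the generic
injectivity assumed there implies that germs are separated.

\textbf{2.} Matching two surfaces by analytic continuation of harmonic
functions is the method of \cite{LU}, where all the Green functions are
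available to separate points. The role of assertion 3 is to obtain this
separation from two functions.

\begin{proof}
Assertion 2 is lemma~\ref{L/handles}. Let $(Z',U')$ be a competitor.

\emph{Step 1: matching near $\Gamma$.} Let $p\in\Gamma$, and choose $j$ with
$dU_j(p)\ne0$. On small half-neighborhoods of $p$ in $Z\cup\Gamma$ and in
$Z'\cup\Gamma$, there are holomorphic functions $w$ and $w'$, smooth up to
$\Gamma$, with real parts $U_j$ and $U_j'$ and with $w(p)=w'(p)$. They agree on
$\Gamma$, and they are diffeomorphisms onto regions lying on the left of the
same arc. So $\iota_p=w'^{-1}\circ w$ is an isomorphism between
half-neighborhoods of $p$, equal to the identity on $\Gamma$. The harmonic
functions $U'\circ\iota_p-U$ have zero Cauchy data on an arc, so they vanish.

\emph{Step 2: the matching curve.} If $\partial U_1/\partial U_0$ is not
constant, call it $F$. If it is a constant $\lambda$, then $\lambda\notin\R$ by
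A3, $U_1$ has no pole, and we take for $F$ the non-constant holomorphic
function $U_1-\overline\lambda U_0$. By step 1, the same case occurs on $Z'$,
and the same formula defines a non-constant function $F'$.

The set $\{F(z)=F'(z')\}$ is a closed analytic curve in $Z\times Z'$. Both
projections are non-constant on each of its irreducible components. Let $\cR$
be the union of the components along which $U(z)=U'(z')$. If this identity
holds on an open piece of a component, it holds on the whole component.
Consequently:
\begin{itemize}
\item $\cR$ is a closed analytic curve, and its two projections are open maps;
\item $\cR$ contains the graph of every local isomorphism $\tau$ such that
$U'\circ\tau=U$;
\item outside a discrete subset, $\cR$ is locally such a graph.
\end{itemize}

\emph{Step 3: proof of assertion 1.} The projection $\cR\to Z'$ is injective.
Otherwise, since it is open, some general point of $Z'$ would be matched with
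two distinct points of $Z$, and $U$ would not separate germs. So $\cR$ is the
graph of a holomorphic map $\varphi:\Omega\to Z$, where $\Omega$ is open in
$Z'$. This map is nowhere locally constant, and $\varphi=\iota_p^{-1}$ near
each $p\in\Gamma$.

The map $\varphi$ is proper. Indeed, suppose that $\varphi(z_n')\to z\in Z$ and
$z'_n\to z'\in\overline{Z'}$. Then $U_0'(z')=U_0(z)>0$, so
$z'\notin bZ'\setminus\Gamma$. Also $z'\notin\Gamma$, since otherwise
$\varphi(z_n')$ would tend to $z'$. Thus $z'\in Z'$, and $z'\in\Omega$ because
$\cR$ is closed.

To compute the degree of $\varphi$, take $p\in\Gamma$ where $U_0$ is maximal.
The function $U_0'$ has the same maximum, and reaches it only on $\Gamma$. If
$\varphi(z_n')\to p$, every limit point $p'$ of $(z_n')$ therefore lies on
$\Gamma$, and $p'=p$ because $\varphi=\iota_{p'}^{-1}$ near $p'$. So the fibers
of $\varphi$ over the points close to $p$ lie in the half-neighborhood where
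$\varphi=\iota_p^{-1}$. The degree is thus $1$.

Set $\psi=\varphi^{-1}:Z\to Z'$. If $z_n\to p\in\Gamma$, then $\psi(z_n)\to p$.
If $z_n$ tends to a point of $bZ\setminus\Gamma$, then $U_0'(\psi(z_n))\to0$.
So $\psi$ is proper. It is therefore onto, and it is the required isomorphism.

\emph{Step 4: proof of assertion 3.} Take $(Z',U')=(Z,U)$, and let $\cR_0$ be
the union of the components of $\cR$ other than the diagonal. It is symmetric,
and we must show that it is empty. Let $\overline{\cR_0}$ be its closure in
$\overline Z\times\overline Z$.

(a) \emph{$\overline{\cR_0}$ does not meet $\Gamma\times\Gamma$.} Since
$U|_\Gamma$ is injective, a common point would be of the form $(p,p)$. Use the
coordinate $w$ of step 1. Choose the open half-neighborhood $W$ of $p$ so that,
after a rigid motion, $w(W)=\{s+it;\ |s|<\varepsilon,\ \phi(s)<t<\varepsilon\}$
with $\phi$ continuous and $|\phi|<\varepsilon/2$. The intersection of this set
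with any small translate of itself is connected.

There are points of $\cR_0$ off the diagonal which tend to $(p,p)$ and near
which $\cR_0$ is the graph of a local isomorphism. These isomorphisms preserve
$\Re w=U_j$, so they are translations $w\mapsto w+ic_n$ with $c_n$ real,
$c_n\neq0$ and $c_n\to0$. By connectedness, $U(w+ic_n)=U(w)$ whenever both
points lie in $w(W)$. Hence $\partial U/\partial(\Im w)=0$. Each $U_k$, being
harmonic, is then an affine function of $U_j$. This contradicts A3.

(b) \emph{$\overline{\cR_0}$ does not meet $\Gamma\times Z$.} Let $E$ be the
set of the $p\in\Gamma$ such that $(p,z')\in\overline{\cR_0}$ for some
$z'\in Z$. If $(p,z')\in\overline{\cR_0}$ and $p\in\Gamma$, then
$U_0(z')=U_0(p)>0$, so $z'\in Z$ by (a). Hence $E$ is closed in $\Gamma$.

We show that $E$ is open. Let $p\in E$ and let $z'$ be as above. Since $U$ is
bounded near $p$, the point $z'$ is not a pole. Near $z'$, let $w'$ be
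holomorphic with $\Re w'=U_j$ and $w'(z')=w(p)$. Choose a neighborhood $W'$ of
$z'$ which $w'$ maps properly onto a disc $\{|\zeta-w(p)|<3\varepsilon\}$.
Choose a connected open half-neighborhood $W\subset Z$ of $p$ on which
$|w-w(p)|<\varepsilon$. Near a general point of $\cR_0$ close to $(p,z')$, the
curve $\cR_0$ has the equation
\[
w'(z_2)=w(z_1)+ic,\qquad\text{with } c\in\R,\ |c|<\varepsilon .
\]
This equation defines a curve in $W\times W'$ which is proper over $W$. Its
irreducible component through the chosen point is contained in $\cR_0$ and
projects onto $W$. On this component $z_2$ stays in a compact subset of $W'$.
So all the points of $\Gamma$ close to $p$ belong to $E$.

By the maximum principle, $E$ contains no point where $U_0$ is maximal. Each
component of $\Gamma$ contains such a point, so $E=\varnothing$.

(c) Suppose that $\cR_0\neq\varnothing$. The function $U_0(z_1)=U_0(z_2)$ then
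has a positive maximum on $\overline{\cR_0}$. By (a), (b) and symmetry, this
maximum is reached on $\cR_0$. This is impossible, because the projection
$\cR_0\to Z$ and the function $U_0:Z\to\R$ are open maps.
\end{proof}

\subsubsection{Proof of theorem~\ref{T/bord}}
Set
\[
U=\big(\widetilde{u_2}^{\,q}-\widetilde{u_1}^{\,q},\ \Re\widetilde{u_1}^{\,q},\
\Im\widetilde{u_1}^{\,q}\big),
\]
and define $U'$ on $Z'$ in the same way. The poles cancel in $U_0$, which is
the harmonic extension of $\chi$. So A1 and A2 hold, and $(Z',U')$ is a
competitor. On $\Gamma$ we have $U=(\chi,t\chi,0)$. Since $U_1/U_0=t$ there,
$U|_\Gamma$ is an injective immersion. The functions $1,\chi,t\chi$ are
independent, because $\chi$ tends to $0$ at the ends of $\Gamma$. Thus A3
holds. As $\Gamma$ is connected, assertions 3 and 1 of theorem~\ref{T/germs}
give an isomorphism $\psi$ with $U'\circ\psi=U$. In particular, $\psi$ carries
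$q$ to $q'$. For the potentials $\cos\theta$ and $\sin\theta$ on a connected
boundary, the proof is the same with $\Gamma=bZ$, after adding $2$ to
$U_0$.\qed

\section{Characterization of exceptional data}

In this section, $\pi:Z\to Y$ is a map of degree $\nu\geqslant2$ between
compact surfaces, totally ramified at $N\geqslant3$ points $a_1,\dots,a_N$.

\subsection{Proof of assertion 3 of theorem~\ref{T/dipoles}}
The Riemann--Hurwitz formula gives $(N-2)(\nu-1)\leqslant2g$. So
$N\leqslant2g+2$ and $\nu\leqslant2g+1$.

Suppose that $Y$ has genus $0$, which is necessarily the case if $g=1$. Then
the divisors $\nu([a_i]-[a_j])$ are principal. So the classes of the
$[a_i]-[a_j]$ belong to a finite set of torsion points of the Jacobian, which
depends only on $Z$. This settles the case $g=1$. If $g\geqslant2$, a class has
at most two representatives $[a]-[b]$ with $a\ne b$. Indeed, if $[a']-[b']$ is
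a second one, then $[a]+[b']$ and $[a']+[b]$ are two distinct divisors of the
unique hyperelliptic pencil, and this determines $(a',b')$.

If $Y$ has positive genus, we argue as in the theorem of de Franchis and Severi
(see \cite{Ka}). The endomorphism $\pi^*\pi_*$ of $H^1(Z,\R)$ preserves the
integral lattice. It is $\nu$ times the orthogonal projection onto
$\pi^*H^1(Y,\R)$ for the Hodge norm, so its norm is at most $2g+1$. Hence there
are finitely many possibilities for the non-zero space $\pi^*H^1(Y,\R)$. The
harmonic forms of this space vanish at the $a_i$, and a non-zero real harmonic
form has finitely many zeros.\qed

\subsection{Rings about totally ramified points}

We use the uniformization theorem with signature \cite[app.~E]{Mil}. Let
$\Sigma\subset Y$ be finite, with $2-2g_Y-|\Sigma|(1-1/\nu)\leqslant0$. Then
there is a regular branched covering $P:\widetilde Y\to Y$, where
$\widetilde Y$ is $\C$ or $\D$, whose local degree is $\nu$ over $\Sigma$ and
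$1$ elsewhere.

The proof below compares a Dirichlet integral with an intersection number, in
the manner of Minsky's inequality for extremal lengths \cite{Min}. The main
point is to count the intersections when $\pi$ is not a Galois covering.

\begin{theorem}\label{T/modulus}
Let $D\subset Z$ be a disc, and let $K\subset D$ be a continuum containing
$a_1,\dots,a_N$ such that $A=D\setminus K$ is a ring of modulus $\mu$. Then
\[
\mu\leqslant\frac1{2N}.
\]
If equality holds, then $\nu=2$ and $Y\setminus\pi(D)$ is totally disconnected.
\end{theorem}

\begin{proof}
Let $u$ be the continuous function on $Z$ which is harmonic in $A$, equal to
$1$ on $K$ and to $0$ outside $D$. It has no critical point in $A$, and
$\int_A|\nabla u|^2=1/\mu$. For $0<s<1$, the Jordan curve $\gamma_s=\{u=s\}$
bounds a closed disc $D_s\subset D$ containing $K$. Consider the surface
\[
X=\{(z,z')\in A\times A;\ z\neq z',\ \pi(z)=\pi(z')\text{ is not a branch value}\}.
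\]
Let $\Psi:X\to\,]0,1[^2$ be the map $(z,z')\mapsto(u(z),u(z'))$, and let
$n(s,t)$ be the number of points of $\Psi^{-1}(s,t)$.

\emph{Step 1: an upper bound for $n$.} Let $y\in Y$ be a regular value, with
$k\leqslant\nu$ preimages in $A$. Let $u_1,\dots,u_k$ be the functions induced
by $u$ near $y$ through these preimages. In any conformal coordinate,
\begin{equation}\label{F/point}
\sum_{i\ne j}|\det(\nabla u_i,\nabla u_j)|
\leqslant\sum_{i\neq j}\frac{|\nabla u_i|^2+|\nabla u_j|^2}2
\leqslant(\nu-1)\sum_i|\nabla u_i|^2 ,
\end{equation}
the first two sums being over ordered pairs. We integrate over $Y$ and apply
the area formula to $\Psi$. This gives
\begin{equation}\label{F/upper}
\int_0^1\!\!\int_0^1n(s,t)\,ds\,dt\leqslant\frac{\nu-1}{\mu}.
\end{equation}

\emph{Step 2: lifting.} Let $\Sigma$ be the set of all the points of $Y$ over
which $\pi$ is totally ramified. We have $|\Sigma|\geqslant3$. If $g_Y=0$ and
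$\nu=2$, then $|\Sigma|$ is even, hence at least $4$. So the covering
$P:\widetilde Y\to Y$ exists in all cases. Let $G$ be its group.

The local degree of $\pi$ is $\nu$ at every point above $\Sigma$. So $\pi$
lifts locally through $P$, and $G$ acts simply transitively on the germs of
lifts at each point. Since $D$ is simply connected, there is a holomorphic map
$\Phi:D\to\widetilde Y$ with $P\circ\Phi=\pi$.

The stabilizer of $\Phi(a_i)$ in $G$ has order $\nu$. The points $\Phi(a_i)$
are distinct, and a non-trivial automorphism of $\widetilde Y$ has at most one
fixed point. Hence these $N$ stabilizers contain $N(\nu-1)$ distinct
non-trivial elements in all.

\emph{Step 3: each of these elements forces an intersection.} Let $\alpha\ne1$
fix $\widetilde a=\Phi(a_i)$, and set $\widetilde b=\Phi(a_j)$ for some
$j\neq i$. Then $\alpha\widetilde b\ne\widetilde b$. Since $a_j$ is the only
point of its fiber, $\widetilde b$ is the only point of the orbit
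$G\widetilde b$ which lies in $\Phi(D)$. Thus, for all $s$ and $t$:
\begin{itemize}
\item $\Phi(D_s)$ contains $\widetilde a$ and $\widetilde b$, but not
$\alpha\widetilde b$;
\item $\alpha\Phi(D_t)$ contains $\widetilde a$ and $\alpha\widetilde b$, but
not $\widetilde b$.
\end{itemize}

We claim that the closed plane curves $c_1=\Phi(\gamma_s)$ and
$c_2=\alpha\Phi(\gamma_t)$ meet. If not, one of them lies in the unbounded
component of the complement of the other. Suppose that $c_1$ lies in the
unbounded component of $\C\setminus c_2$. By the argument principle, $c_1$ does
not meet $\alpha\Phi(D_t)$. This connected set then lies in a single component
of $\C\setminus c_1$, on which the number of preimages under $\Phi|_{D_s}$,
counted with multiplicity, is constant. But this number is positive at
$\widetilde a$ and zero at $\alpha\widetilde b$, a contradiction. The other
case is symmetric, with $\widetilde b$ in place of $\alpha\widetilde b$.

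\emph{Step 4: a lower bound for $n$.} For almost every $(s,t)$, we have
$s\neq t$, the curve $\pi(\gamma_s)$ contains no branch value, and $(s,t)$ is a
regular value of $\Psi$ by Sard's theorem. Then $c_1$ and $c_2$ meet
transversally. Two transversal closed curves in the plane have an even number
of crossings. So, for each $\alpha$, there are at least two pairs
$(z,z')\in\gamma_s\times\gamma_t$ with $\Phi(z)=\alpha\Phi(z')$. These pairs
belong to $\Psi^{-1}(s,t)$. Different elements $\alpha$ give different pairs,
because $\Phi(z')$ has a trivial stabilizer. Hence
\begin{equation}\label{F/lower}
n(s,t)\geqslant2N(\nu-1)\quad\text{almost everywhere.}
\end{equation}
Together with (\ref{F/upper}), this gives $\mu\leqslant\frac1{2N}$.

\emph{Step 5: the case of equality.} If $\mu=\frac1{2N}$, then (\ref{F/point})
and (\ref{F/lower}) are equalities almost everywhere. So, for almost every
$y\in\pi(A)$, we have $k=\nu$, and the non-zero vectors $\nabla u_i$ are
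pairwise orthogonal and of the same length. Therefore $\nu=2$, and $n=2N$
almost everywhere.

Let $\sigma$ be the involution of $\pi$, and set $v=\max(u,u\circ\sigma)$. This
function is continuous, it is locally Lipschitz on $\{0<v<1\}$, and
$\{v=0\}=\pi^{-1}(Y\setminus\pi(D))$. Almost every point of $\{0<v<1\}$ lies in
$A\cap\sigma(A)$ and satisfies
$|\nabla v|^2=|\det(\nabla u,\nabla(u\circ\sigma))|$. By the area formula,
\[
\int_{\{0<v<\varepsilon\}}|\nabla v|^2
=\int_0^\varepsilon\!\!\int_0^\varepsilon n(s,t)\,ds\,dt=2N\varepsilon^2,
\qquad0<\varepsilon<1 .
\]
Let $\beta(x)=\min(1,\max(x-1,0))$. For $\ell\geqslant2$, the functions
$\beta(2^\ell v)$ have Dirichlet integrals at most $8N$, and their gradients
are carried by essentially disjoint sets. The average of $L$ of them therefore
has Dirichlet integral at most $8N/L$. It vanishes on $\{v=0\}$ and equals $1$
on $\{v\geqslant\frac12\}$, which contains a closed disc.

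A condenser formed by two disjoint non-degenerate continua has positive
capacity. Letting $L\to\infty$, we see that $\{v=0\}$ contains no
non-degenerate continuum. The same is true of $Y\setminus\pi(D)$, since such a
continuum would contain a small one avoiding the branch values, which would
lift to $Z$.
\end{proof}

\subsection{Proof of theorem~\ref{T/sharp}}
Let $\pi$ be the quotient defined by the dipoles. If $\deg\pi=1$, then
$M_S=\varnothing$. Otherwise $\pi$ is totally ramified at the $N$ electrodes,
by proposition~\ref{P/quotient}. Under the hypothesis of assertion 1, we are
then in the case of equality of theorem~\ref{T/modulus}. So $\deg\pi=2$, and
$M_S=Y\setminus\pi(S)$ is contained in the totally disconnected set
$Y\setminus\pi(D)$. In both cases theorem~\ref{T/criterion} shows that the
measurements determine $Z$. If the electrodes lie in $\{|z|\leqslant r_N\}$,
they lie on at most $N$ radial segments of length $r_N$, and
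lemma~\ref{L/star} provides the continuum $K$. This proves assertion 1.

For assertion 2, let $Z$ be the smooth compact model of the curve $y^2=1-x^N$.
The map $x:Z\to\mathbb{CP}_1$ has degree $2$, and it is ramified at the $N$
points where $y=0$. We take these points as electrodes. The function
(\ref{F/koebe}) satisfies $1-\kappa(w)^2=16w(1-w)^2(1+w)^{-4}$. So the formulas
\[
x=16^{1/N}\,z\,(1-z^N)^{2/N}(1+z^N)^{-4/N},\qquad y=\kappa(z^N)
\]
define a holomorphic map $\D\to Z$. It is injective, because $y$ determines
$z^N$, and $x$ then determines $z$. We use it to identify $\D$ with a disc in
$Z$. The electrodes become the points $r_Ne^{2\pi ik/N}$, which are the
endpoints of $K_*$.

For $r_N<\rho<1$, let $S=D=\{|z|<\rho\}$. The function $x$ is bounded on $S$,
so $Z\setminus S$ contains both sheets of $x$ over some small disc. The
potentials of all the dipoles formed with our electrodes are functions of $x$.
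By lemma~\ref{L/handles}, there are competitors of every larger genus. In the
coordinate $z/\rho$ of $D$, the electrodes lie on the circle of radius
$r_N/\rho$. As $\rho\to1$, this radius decreases to $r_N$, and the modulus of
$D\setminus K_*$ increases to $\frac1{2N}$ by lemma~\ref{L/star}.\qed

\end{document}
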